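# Production of massive dilatons by cosmic string loops in a five dimensional Brans-Dicke theory: closed-form yields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the emission of massive scalar and spin-2 particles by a cosmic string loop much longer than their Compton wavelength. We show that the number of quanta emitted per period tends to a sum over the cusps and kink collisions of the loop, and we obtain every term in closed form. A cusp contributes an algebraic function of its two curvature vectors. A collision contributes a dilogarithm of the cross-ratio of four null directions. For a string on a brane of a five dimensional Brans-Dicke theory, we derive the couplings from the action and sum the whole Kaluza-Klein tower. The ratio of massive dilatons to massive gravitons is smaller than $2/[3(3\omega+4)]$, where $\omega$ is the Brans-Dicke parameter, and this bound is sharp. We also obtain the width of each dilaton into gauge bosons and an upper limit on its lifetime.

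## I. Introduction

An oscillating cosmic string loop radiates the fields coupled to its energy-momentum tensor. In scalar-tensor gravity these include a dilaton, and in a warped brane world [1] they include a tower of massive modes. The cosmological effects of these particles depend on how many are produced and how long they live.

Bezerra, Ferreira and Marques [2] studied both questions in a five dimensional Brans-Dicke theory with two branes. They treated the dilaton as a test field with free couplings. For a loop of length $\ell$ and a mode of mass $m\gg1/\ell$, they adapted the estimates of Damour and Vilenkin [3], taking both the power and the particle rate to fall as $(m\ell)^{-1/3}$, with undetermined coefficients.

Later work [4–8] showed that the power from cusps falls as $(m\ell)^{-1/2}$ and that the number of quanta per cusp is independent of $\ell$. The coefficients have remained estimates. Dufaux [7] obtained a numerical value for Kaluza-Klein gravitons, up to a factor that depends on the shape of the cusp. For scalars, Long, Hyde and Vachaspati [8] give ranges of three orders of magnitude for both cusps and kink collisions. Park and Rius [9] recently combined the amplitude on the beam axis with an estimated opening angle. The structure of the beam is known in detail for massless gravitons [10,11].

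Here we calculate the coefficients exactly, for a generic loop of arbitrary shape, and show that the rest of the loop does not contribute at leading order. The results are Eqs. (25), (26), (32) and (33). They apply to any massive scalar or spin-2 field coupled linearly to the energy-momentum tensor of the string, and we are not aware of an earlier derivation of them. In the model of Ref. [2] they give the total dilaton yield (35), with no adjustable coupling.

Section II derives the masses and couplings. Section III describes the loop and locates the emission in momentum space. Cusps are treated in Section IV and kink collisions in Section V. Section VI deals with production and decay in the brane world, and Section VII contains the conclusions.

## II. Compactification of the scalar and metric perturbations

We take the action

$$
S=\frac{M^3}{2}\int d^5x\sqrt{-g}\,\Psi\Big[R-\Lambda-\omega\frac{(\partial\Psi)^2}{\Psi^2}\Big]-\sum_{i=0,L}\int_{y=i} d^4x\sqrt{-h}\,\lambda_i\Psi+S_m \tag{1}
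$$

on the orbifold $-L\le y\le L$, with signature $(-++++)$, $\omega>-1$, and matter at $y=L$. The background [2,12] is

$$
ds^2=e^{2\sigma}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad \Psi=e^{q\sigma},\qquad \sigma=k(L-|y|), \tag{2}
$$

where

$$
q=\frac1{\omega+1},\qquad d\equiv2\nu\equiv4+q=\frac{4\omega+5}{\omega+1},
$$

$\Lambda=-d(d-1)k^2$ and $\lambda_0=-\lambda_L=2(d-1)kM^3$. Since $\sigma(L)=0$, the scales $M$ and $k$ are those measured on the matter brane.

The fluctuation of $\Psi$ mixes with the metric, as in the related models of Refs. [13,14]. We handle the mixing by generalized dimensional reduction [15]. For integer $q$, Eq. (1) is the reduction of the Randall-Sundrum action in $d+1$ dimensions on a flat $q$-torus with scale factor $\Psi^{1/q}$. Matter then acts as the $d$-dimensional source

$$
T_{AB}={\rm diag}(T_{\mu\nu},\,{\cal O}\,\delta_{ij}),\qquad {\cal O}=\partial{\cal L}_m/\partial\ln\Psi .
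$$

Following Garriga and Tanaka [16], we take a transverse traceless perturbation $e^{2\sigma}h_{AB}$ and displace the brane to $y=L+\chi(x)$. The linearized equations are

$$
(e^{d\sigma}h_{AB}')'+e^{(d-2)\sigma}\Box h_{AB}=0,\qquad h_{AB}'(0)=0,
$$

$$
h_{AB}'(L)=\frac1{M^3}\Big(T_{AB}-\frac{\eta_{AB}T^C{}_C}{d-1}\Big)+2\partial_A\partial_B\chi,\qquad \Box\chi=\frac{T^C{}_C}{2(d-1)M^3}. \tag{3}
$$

Checking that (3) solves the five dimensional equations involves only identities rational in $q$. These hold for all positive integers, and hence for all $q>0$.

We expand $h_{AB}$ in Neumann modes $f_n(y)$, orthonormal on $[0,L]$ with weight $e^{(d-2)\sigma}$. The massive modes are $f_n\propto e^{-\nu\sigma}Z_\nu(x_ne^{-\sigma})$, where $Z_\nu$ is a combination of Bessel functions. With $\varepsilon=e^{-kL}$, the masses obey the same condition as in Ref. [2]:

$$
m_n=kx_n,\qquad J_{\nu-1}(x_n)Y_{\nu-1}(\varepsilon x_n)=Y_{\nu-1}(x_n)J_{\nu-1}(\varepsilon x_n). \tag{4}
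$$

The integral $\int xZ_\nu^2dx=\frac12x^2(Z_\nu^2-Z_{\nu-1}Z_{\nu+1})$ fixes the normalization and gives

$$
g_n^2\equiv\frac{f_n(L)^2}{2M^3}=\frac{k}{M^3(1-\rho_n^2)},\qquad \rho_n=\frac{\varepsilon Z_\nu(\varepsilon x_n)}{Z_\nu(x_n)}. \tag{5}
$$

For strong warping, $\rho_n\to0$ and the $x_n$ tend to the zeros of $J_{\nu-1}$.

The displacement $\chi$ contributes only a massless pole to the interaction between two conserved sources. By Eq. (3), the coefficient of $g_n^2/(p^2+m_n^2)$ in this interaction is

$$
T^{\mu\nu}\bar T_{\mu\nu}+q{\cal O}\bar{\cal O}-\frac{(T+q{\cal O})(\bar T+q\bar{\cal O})}{3+q}
=\Big[T^{\mu\nu}\bar T_{\mu\nu}-\frac{T\bar T}3\Big]+\frac{(T-3{\cal O})(\bar T-3\bar{\cal O})}{3(3\omega+4)},
$$

where $T=T^\mu{}_\mu$ and a bar denotes the second source. Each level therefore contains a massive graviton with coupling $g_n$, and a canonical dilaton $X_n$ of the same mass with

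$$
{\cal L}_{int}=\frac{g_n}{\sqrt{3(3\omega+4)}}\,X_n\,(T-3{\cal O}). \tag{6}
$$

We shall need the sum of $g_n^2/m_n^2$. Let

$$
P(y)=\int_0^ye^{(d-2)\sigma}dy'\Big/\int_0^Le^{(d-2)\sigma}dy' .
$$

The functions $f_n'/m_n$, $n\geq1$, form a complete orthonormal set with weight $e^{d\sigma}$. An integration by parts shows that the components of $Pe^{-d\sigma}$ in this basis are $f_n(L)/m_n$. Parseval's identity then gives

$$
\sum_{n\ge1}\frac{g_n^2}{m_n^2}=\frac1{2M^3}\int_0^LP^2e^{-d\sigma}dy=\frac{F}{4\nu M^3k}, \tag{7}
$$

where

$$
F=\frac{1-\varepsilon^{2\nu}-2\nu\varepsilon^{2\nu-2}(1-\varepsilon^2)+\frac{\nu}{\nu-2}(\varepsilon^{2\nu}-\varepsilon^{4\nu-4})}{(1-\varepsilon^{2\nu-2})^2}. \tag{8}
$$

The factor $F$ tends to 1 for strong warping.

## III. Cosmic string loop configuration on the brane

Consider a Nambu-Goto loop of tension $\mu$, minimally coupled to the brane metric, so that ${\cal O}=0$. In its rest frame,

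$$
X^\mu=\tfrac12[a^\mu(u)+b^\mu(v)],\qquad a^0=u,\quad b^0=v,\quad |{\bf a}'|=|{\bf b}'|=1 .
$$

The functions ${\bf a}$ and ${\bf b}$ have period $\ell$, and the motion has period $\ell/2$. The vectors ${\bf a}'$ and ${\bf b}'$ trace two curves on the unit sphere [17]. A crossing of the curves is a cusp, and a jump in either one is a kink. Each kink of ${\bf a}'$ collides with each kink of ${\bf b}'$ once per period.

We call the loop *generic* if the following conditions hold.

1. Each curve consists of finitely many closed arcs. On each arc it is either constant, or of class $C^2$ with nonvanishing derivative.
2. The two curves meet only at transversal crossings interior to nonconstant arcs, and each curve passes only once through each crossing.
3. The kink collisions of one period occur at distinct points of space.

Fix a field of mass $m$, spin $s=0$ or $2$, and coupling $g$. The mean number of quanta emitted per period is

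$$
N_s=g^2\int\frac{d^3p}{16\pi^3E}\times\begin{cases}|T|^2,&s=0,\\ T^{\mu\nu}T^*_{\mu\nu}-\frac13|T|^2,&s=2.\end{cases} \tag{9}
$$

Here $\int dE$ stands for $4\pi/\ell$ times the sum over the harmonics $E=4\pi j/\ell>m$, and

$$
T^{\mu\nu}=\frac\mu2I_a^{(\mu}I_b^{\nu)},\qquad I_a^\mu=\int_0^\ell du\,a'^\mu e^{i\varphi},\qquad \varphi=-\tfrac12\,p\cdot a .
$$

The integral $I_b^\mu$ is defined in the same way.

It is convenient to work in the rest frame of the emitted particle, reached by a boost along $\hat{\bf p}$. Define

$$
D=-\frac{p\cdot a'}{m},\qquad n^\mu=\frac{a'^\mu}{D}-\frac{p^\mu}{m}. \tag{10}
$$

Then $p\cdot n=0$ and $n^2=1$, so $n$ is the direction of $a'$ in that frame. For two null vectors,

$$
n_1\cdot n_2=1+\frac{a_1'\cdot a_2'}{D_1D_2}. \tag{11}
$$

We have $\varphi'=mD/2$, and $\varphi$ increases by $2\pi j$ around the loop. An integration by parts therefore gives the exact representation

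$$
I_a=\frac{2i}{m}{\cal A},\qquad {\cal A}=\oint e^{i\varphi}\,dn, \tag{12}
$$

in which $dn$ includes the jumps at the kinks. Let ${\cal B}$ be the corresponding vector for $b$, and let $\gamma=E/m$. Equation (9) becomes

$$
N_s=\frac{g^2\mu^2}{4\pi^3m^2}\int dV\,W_s,\qquad dV=\sqrt{\gamma^2-1}\,d\gamma\,d\Omega, \tag{13}
$$

$$
W_0=|{\cal A}\cdot{\cal B}|^2,\qquad W_2=\tfrac12|{\cal A}|^2|{\cal B}|^2+\tfrac12|{\cal A}^*\!\cdot{\cal B}|^2-\tfrac13W_0 . \tag{14}
$$

We now determine which momenta contribute when $m\ell\to\infty$ at fixed shape. For the rest of this section $\ell=1$, and $\lesssim$ denotes an inequality up to a constant that depends only on the shape. Put

$$
\delta(u)=\big(\gamma^{-2}+|{\bf a}'(u)-\hat{\bf p}|^2\big)^{1/2},\qquad r=E^{-1/3},
$$

and let $\delta_a$ be the minimum of $\delta$ on the nonconstant arcs. On these arcs the set where $\delta(u)\le\delta_0$ has measure $\lesssim\delta_0$.

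The function $D=\gamma-\sqrt{\gamma^2-1}\,\hat{\bf p}\cdot{\bf a}'$ lies between two positive multiples of $\gamma\delta^2$. It also satisfies $|D''|\lesssim\gamma$ and, because ${\bf a}'\cdot{\bf a}''=0$, $|D'|\lesssim\gamma\delta$. Differentiating (10), we find

$$
|n'|^2=\frac{a''^2}{D^2},\qquad |n''|^2=\frac{a'''^2}{D^2}+\frac{2a''^2D''-4(a''\cdot a''')D'}{D^3}.
$$

These relations, and Eq. (11) with $a_2'=(1,-\hat{\bf p})$, give

$$
|n+\hat{\bf p}|\lesssim\frac1{\gamma\delta},\qquad |n'|\lesssim\frac1{\gamma\delta^2},\qquad |n''|\lesssim\frac1{\gamma\delta^3}. \tag{15}
$$

By the first inequality, the jumps in (12) are $\lesssim U_a\equiv\sum_e1/(\gamma\delta_e)$, where $e$ runs over the ends of the arcs.

We bound the smooth part ${\cal A}_{sm}$ of (12) in two ways. Since $\varphi'$ is of order $E\delta^2$, integrating the exponential by parts gives

$$
|{\cal A}_{sm}|\le\sum_e\Big|\frac{n'}{\varphi'}\Big|+\int du\,\Big|\Big(\frac{n'}{\varphi'}\Big)'\Big|\lesssim\frac{r^3}{\gamma\delta_a^4}. \tag{16}
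$$

When $\delta_a<r$, we instead split the integral with a smooth cutoff into parts supported in $\delta\ge r$ and in $\delta\le2r$. The first part is $\lesssim1/(\gamma r)$ by the bound on $n'$. In the second we write $dn=d(n+\hat{\bf p})$ and move the derivative onto the exponential and the cutoff. The end terms are $\lesssim U_a$, and the remainder is $\lesssim Er^2/\gamma+1/(\gamma r)=2/(\gamma r)$. The two cases combine into

$$
|{\cal A}|\lesssim U_a+V_a,\qquad V_a=\frac{r^3}{\gamma(r+\delta_a)^4}, \tag{17}
$$

with the analogous bound for ${\cal B}$. Thus $W_s\lesssim(U_a^2+V_a^2)(U_b^2+V_b^2)$.

Integration of $V_a^2$ across its curve gives at most a multiple of

$$
h=\frac{r^6}{\gamma^2(r+1/\gamma)^7}=\frac{H(\Gamma)}{\sqrt m},\qquad H(\Gamma)=\frac{\Gamma^3}{(1+\Gamma^{2/3})^7},\qquad \Gamma=\frac\gamma{\sqrt m}.
$$

By condition 2, the arc ends of each curve lie at a positive distance from the other curve. Near a crossing, the signed distances to the two curves are coordinates on the sphere. The products $U^2U^2$, $U^2V^2$ and $V^2V^2$ therefore give, in this order,

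$$
\gamma\,d\gamma\int d\Omega\,W_s\lesssim\frac{\ln2\gamma}{\gamma^3}\,d\gamma+\frac{H(\Gamma)}{\sqrt m}\frac{d\Gamma}{\Gamma}+\Gamma H(\Gamma)^2\,d\Gamma . \tag{18}
$$

All three terms are integrable, and the second contributes $O(m^{-1/2})$. Each changes by a bounded factor between adjacent harmonics, so the estimate also controls the discrete sum.

Only two ranges of $\gamma$ remain:

$$
1\le\gamma\le R\qquad\text{and}\qquad R^{-1}\le\frac{\gamma}{\sqrt{m\ell}}\le R . \tag{19}
$$

The rest of $\int dV\,W_s$ vanishes when we let $m\ell\to\infty$ and then $R\to\infty$. Within each range the sum over harmonics is a Riemann sum, and in the limit it may be replaced by an integral.

## IV. Emission by cusps

In the second range of (19), the terms containing $U_a$ or $U_b$ tend to zero. By (17), directions farther than $R'/\gamma$ from every cusp contribute an amount that vanishes as $R'\to\infty$. It is therefore enough to find the limit of ${\cal A}$ at angles of order $1/\gamma$ from a cusp.

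At the cusp, let $A=|{\bf a}''|$ and $B=|{\bf b}''|$, and let $\psi$ be the angle between ${\bf a}''$ and ${\bf b}''$. Let $\theta_a/\gamma$ and $\theta_b/\gamma$ be the signed distances from $\hat{\bf p}$ to the two curves, as in the massless analysis of Ref. [11]. Then

$$
d\Omega\to\frac{d\theta_a\,d\theta_b}{\gamma^2|\sin\psi|}.
$$

Put $t=\gamma A(u-u_0)$, where $u_0$ labels the point of the curve nearest to $\hat{\bf p}$, and define

$$
\xi_a=\frac{m^3}{3AE^2},\qquad \xi_b=\frac{m^3}{3BE^2}.
$$

We use the basis formed by the tangent to the curve, its normal, and $\hat{\bf p}$, and omit the index $a$ for the moment. Up to a constant phase,

$$
n+\hat{\bf p}\to\frac{2(t,\theta,1)}{1+\theta^2+t^2},\qquad \varphi\to\frac{3\xi}4\Big[(1+\theta^2)t+\frac{t^3}3\Big].
$$

The convergence, including that of $dn/dt$, is uniform for bounded $t$. By (15), the region $|t|>t_0$ contributes $O(1/t_0)$ to (12). Taking the limit and integrating by parts, we obtain

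$$
{\cal A}\to-\frac{3i\xi}2\int dt\,(t,\theta,1)\,e^{i\varphi}, \tag{20}
$$

with the contour slightly above the real axis.

In this limit ${\cal A}$ depends on the direction only through $\theta_a$, and ${\cal B}$ only through $\theta_b$. The angular integral of (14) thus factorizes, and each factor can be evaluated as in the theory of synchrotron radiation [18].

In ${\cal A}_i{\cal A}_j^*$, write the two integration variables as $\bar t\pm\tau$, with ${\rm Im}\,\tau>0$. The phase is $\Theta+\frac32\xi\tau(\bar t^{\,2}+\theta^2)$, where $\Theta=\frac32\xi(\tau+\tau^3/3)$. The integrals over $\bar t$ and $\theta$ are Gaussian and give

$$
\int d\theta\,{\cal A}_i{\cal A}_j^*=3\pi i\xi\int\frac{d\tau}{\tau}e^{i\Theta}
\begin{pmatrix}\frac{i}{3\xi\tau}-\tau^2&0&\tau\\0&\frac{i}{3\xi\tau}&0\\-\tau&0&1\end{pmatrix}.
$$

Let $K=K_{2/3}(\xi)$, $\tilde K=K_{1/3}(\xi)$ and $\kappa=\int_\xi^\infty K_{1/3}(x)\,dx$. Then

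$$
\int d\tau\,e^{i\Theta}\,\{1,\ \tau,\ i/\tau\}=\frac2{\sqrt3}\{\tilde K,\ iK,\ \kappa\}.
$$

The first two are Airy integrals. The third follows by differentiating in $\xi$ and using $\int(1+\tau^2)e^{i\Theta}d\tau=0$. The integral of $e^{i\Theta}/\tau^2$ reduces to these by parts. Hence

$$
\int d\theta\,{\cal A}_i{\cal A}_j^*=\sqrt3\,\pi\xi\begin{pmatrix}3K-\kappa&0&2i\tilde K\\0&K-\kappa&0\\-2i\tilde K&0&2\kappa\end{pmatrix}. \tag{21}
$$

The matrix for ${\cal B}$ has the same form in a basis rotated by $\psi$ about $\hat{\bf p}$. Contracting the two matrices and writing $c=\cos\psi$, we find the spectrum of the cusp:

$$
\frac{dN_s}{d\ln E}=\frac{3g^2\mu^2}{4\pi m^2}\,\frac{\xi_a\xi_b\,w_s}{|\sin\psi|}, \tag{22}
$$

$$
\begin{aligned}
w_0&=(6+4c^2)K_aK_b-4(K_a\kappa_b+\kappa_aK_b)+6\kappa_a\kappa_b-8c\,\tilde K_a\tilde K_b,\\
w_2&=8K_aK_b+8c\,\tilde K_a\tilde K_b+\tfrac16w_0 .
\end{aligned} \tag{23}
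$$

This spectrum can be integrated in closed form. The Bessel recurrence relation gives $\xi\,d(K-\kappa)/d\xi=-\frac23K$. At fixed $\xi_b/\xi_a$ it follows that

$$
\xi_a\xi_bw_0=\xi_a\xi_b\big[4(1+c^2)K_aK_b-8c\tilde K_a\tilde K_b\big]+\frac{d}{d\ln\xi_a}\big[3\xi_a\xi_b(K_a-\kappa_a)(K_b-\kappa_b)\big].
$$

The last bracket vanishes at both ends of the spectrum. For the remaining terms we use the standard integral [19]

$$
\int_0^\infty dx\,x\,K_\alpha(xe^{\lambda/2})K_\alpha(xe^{-\lambda/2})=\frac{\pi\sinh\alpha\lambda}{2\sin\pi\alpha\,\sinh\lambda},\qquad 0<\alpha<1,
$$

with $e^\lambda=A/B$. Define

$$
C=\tfrac12\big[(A/B)^{1/3}+(B/A)^{1/3}\big]\ge1 . \tag{24}
$$

The ratio $\sinh\alpha\lambda/\sinh\lambda$ equals $1/(4C^2-1)$ for $\alpha=1/3$, and $2C/(4C^2-1)$ for $\alpha=2/3$. A cusp therefore emits $g^2\mu^2{\cal C}_s^{cusp}/m^2$ quanta, where

$$
{\cal C}_0^{cusp}=\sqrt3\;\frac{(1+\cos^2\psi)\,C-\cos\psi}{(4C^2-1)\,|\sin\psi|}, \tag{25}
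$$

$$
{\cal C}_2^{cusp}=\frac{\sqrt3}6\;\frac{(13+\cos^2\psi)\,C+5\cos\psi}{(4C^2-1)\,|\sin\psi|}. \tag{26}
$$

For $A=B$ and $\psi=\pi/2$ these are $1/\sqrt3$ and $13\sqrt3/18\simeq1.25$. The coefficient ${\cal C}_2^{cusp}$ is the one estimated as $0.3$ in Eq. (42) of Ref. [7]. The factor $1/|\sin\psi|$ also appears in the massless case [11]. It shows that the limit is not uniform as the two curves become tangent.

Estimate (18) also controls the emitted energy ${\cal E}_s$. After multiplication by $\gamma$, its first two terms have bounded integrals. The third is of order $\sqrt{m\ell}$ and remains integrable, since $\Gamma^2H^2\sim\Gamma^{-4/3}$ at large $\Gamma$. With $\xi=\sqrt{\xi_a\xi_b}$, Eq. (22) gives

$$
{\cal E}_s=\frac{\sqrt3\,g^2\mu^2}{8\pi\sqrt m}\sum_{cusps}\frac{(AB)^{-1/4}}{|\sin\psi|}\int_0^\infty d\xi\,\sqrt\xi\,w_s+o\big(g^2\mu^2\sqrt{\ell/m}\big). \tag{27}
$$

Since $A$ and $B$ scale as $1/\ell$, this fixes the coefficient of the $(m\ell)^{-1/2}$ law for the power $2{\cal E}_s/\ell$.

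## V. Emission by kink collisions

In the first range of (19), Eq. (16) gives ${\cal A}_{sm}=O(1/m\ell)$, so only the jumps survive. The tensor ${\cal A}\otimes{\cal B}$ becomes a sum over collision events $X$ of $e^{-ip\cdot X}\Delta n_a\otimes\Delta n_b$. By condition 3 and the Riemann-Lebesgue lemma, the angular integral of the interference between two different collisions tends to zero. Each collision can thus be treated separately.

Label the directions on the two sides of the $a$-kink by 1 and 2, and those of the $b$-kink by 3 and 4. With $Y_{ij}=1-n_i\cdot n_j$, Eq. (14) reads

$$
W_0=(Y_{13}-Y_{14}-Y_{23}+Y_{24})^2,\qquad W_2=2Y_{12}Y_{34}+\tfrac16W_0 . \tag{28}
$$

The mass shell with measure $dV$ is hyperbolic three-space, and the four directions are points of its boundary. The integrals are therefore of the kind met in contact diagrams in anti-de Sitter space [20].

Let $w_i$ be the complex stereographic coordinates of the four directions, and let $w_{ij}=w_i-w_j$. In half-space coordinates $(w,\zeta)$, Eq. (11) gives

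$$
dV=\frac{d^2w\,d\zeta}{\zeta^3},\qquad Y_{ij}=2|w_{ij}|^2G_iG_j,\qquad G_i=\frac{\zeta}{\zeta^2+|w-w_i|^2}.
$$

By Lorentz invariance, the result depends only on the cross-ratio

$$
z=\frac{w_{12}w_{34}}{w_{13}w_{24}} .
$$

We may send $w_1$ to infinity, which amounts to setting $G_1=\zeta$ and $|w_{1j}|=1$.

The products with four different indices satisfy $Y_{12}Y_{34}=|z|^2Y_{13}Y_{24}$ and $Y_{14}Y_{23}=|1-z|^2Y_{13}Y_{24}$. Combining the three denominators with Feynman parameters, we find

$$
\int dV\,Y_{13}Y_{24}=2\pi|w_{24}|^2\int\frac{d^3\alpha\,\delta(1-\sum\alpha_i)}{\sum_{2\le i<j\le4}\alpha_i\alpha_j|w_{ij}|^2}=2\pi\Phi(z). \tag{29}
$$

The parameter integral is the massless one-loop triangle, whose value [21] is

$$
\Phi(z)=\frac{2}{{\rm Im}\,z}\big[{\rm Im}\,{\rm Li}_2(z)+\ln|z|\,\arg(1-z)\big],
$$

extended to real $z$ by continuity.

The other products in $W_0$ diverge separately, although their sum is integrable. We remove the regions $G_i>R_i$ and let $R_i\to\infty$. Up to terms that vanish in this limit,

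$$
\int dV\,Y_{13}Y_{14}=4\pi\int_0^1d\alpha\int_0^{R_1}\frac{\zeta\,d\zeta}{\zeta^2+\alpha(1-\alpha)|w_{34}|^2}=2\pi\Big[\ln\frac{R_1^2|w_{13}w_{14}|^2}{|w_{34}|^2}+2\Big], \tag{30}
$$

$$
\int dV\,Y_{13}^2=4\pi\int_0^{R_1}\frac{d\zeta}{\max(\zeta,1/R_3)}=4\pi\big[\ln(R_1R_3|w_{13}|^2)+1\big]. \tag{31}
$$

A Lorentz transformation divides each $G_i$ and $R_i$ by a constant $c_i$ and multiplies $|w_{ij}|^2$ by $c_ic_j$. The right-hand sides of (30) and (31) are invariant, so they hold for every choice of labels.

The expansion of $W_0$ contains four terms of type (31), and four terms of type (30) with coefficient $-2$. The cutoffs cancel in their sum, which is $4\pi[\ln(|z|^4/|1-z|^2)-4]$. Adding the terms given by (29), we find that a collision emits $g^2\mu^2{\cal C}_s^{coll}/m^2$ quanta, where

$$
{\cal C}_0^{coll}=\frac1{\pi^2}\Big[(1+|1-z|^2)\,\Phi(z)+\ln\frac{|z|^4}{|1-z|^2}-4\Big], \tag{32}
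$$

$$
{\cal C}_2^{coll}=\frac{|z|^2\,\Phi(z)}{\pi^2}+\frac16\,{\cal C}_0^{coll}. \tag{33}
$$

These expressions can be checked in two cases. When a kink disappears, $z\to0$ and $\Phi\simeq2-\ln|z|^2$, so both coefficients vanish, as they must. For the Garfinkle-Vachaspati loop [22] with ${\bf a}'=\pm\hat{\bf x}$ and ${\bf b}'=\pm\hat{\bf y}$, we have $z=2$ and $\Phi=2\ln2$, so ${\cal C}_0^{coll}=4(2\ln2-1)/\pi^2$. Direct integration in Cartesian momenta gives the same value:

$$
\int dV\,W_0=128\int_0^1\!\!\int_0^1\frac{x^2y^2\,dx\,dy}{\sqrt{1-x^2y^2}}=16\pi(2\ln2-1).
$$

Combining Sections III–V, we have shown that every generic loop obeys

$$
\lim_{m\ell\to\infty}\frac{m^2N_s}{g^2\mu^2}={\cal C}_s\equiv\sum_{cusps}{\cal C}_s^{cusp}+\sum_{collisions}{\cal C}_s^{coll}. \tag{34}
$$

Kinks traveling between collisions do not contribute at this order. The scalar result also covers the worldsheet coupling $\lambda\int d^2\sigma\sqrt{-\gamma_{ws}}\,\phi$ of Refs. [4,8,9], with $\lambda=2g\mu$.

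## VI. Dilaton production and decay in the brane-world scenario

We now apply (34) to each level of Section II. Since $m_n\ell\ge m_1\ell$, the limit is uniform in $n$, and it can be taken inside the convergent sum (7). For $m_1\ell\to\infty$, the total numbers of massive dilatons and gravitons emitted per period are

$$
N_{dil}=\frac{\omega+1}{6(4\omega+5)(3\omega+4)}\,\frac{\mu^2F}{M^3k}\;{\cal C}_0, \tag{35}
$$

$$
N_{grav}=\frac{\omega+1}{2(4\omega+5)}\,\frac{\mu^2F}{M^3k}\;{\cal C}_2 . \tag{36}
$$

The rates are $2/\ell$ times these numbers. For strong warping and fixed $\mu$, $M$ and $k$, the dilaton yield vanishes both as $\omega\to-1$ and as $\omega\to\infty$. It is largest at $\omega=-1+1/\sqrt{12}$.

The ratio of (35) to (36) depends only on $\omega$ and on the shape of the loop. For a cusp, $2{\cal C}_2^{cusp}-{\cal C}_0^{cusp}$ is a positive multiple of

$$
(5-c^2)C+4c\ \ge\ (5-c)(1+c)>0 .
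$$

For a collision, the Cauchy-Schwarz inequality gives $W_0\le4Y_{12}Y_{34}$, and hence $W_0\le\frac32W_2$. Every generic loop with at least one cusp or collision therefore satisfies

$$
\frac{N_{dil}}{N_{grav}}<\frac{2}{3(3\omega+4)} . \tag{37}
$$

The constant cannot be reduced. If ${\bf a}'$ and ${\bf b}'$ run once, uniformly, around two great circles, there are two cusps with $C=1$ and the same angle $\psi$. The bound is approached as $\psi\to\pi$. Since $\omega>-1$, Eq. (37) shows that massive gravitons always outnumber massive dilatons.

One can also average the cusp coefficients over the relative orientation of two given curves. By the kinematic formula on the sphere [23], the mean density of crossings is $AB|\sin\psi|\,du\,dv\,d\psi/8\pi^2$, with $0\le\psi<2\pi$. This cancels the factor $1/|\sin\psi|$, so the averages are finite. The angular means of $(1+c^2)C-c$ and $[(13+c^2)C+5c]/6$ are $3C/2$ and $9C/4$. Thus, whatever the two curves,

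$$
\frac{\langle N_{dil}\rangle_{cusps}}{\langle N_{grav}\rangle_{cusps}}=\frac{2}{9(3\omega+4)} . \tag{38}
$$

We turn to the decays. Light gauge bosons have $T=0$ at tree level, so they couple to the dilatons only if their kinetic term depends on $\Psi$. Let there be $N_F$ of them, with ${\cal L}_m=-\frac14\Psi^\beta F_{\mu\nu}F^{\mu\nu}$. Equation (6) gives the vertex $\frac14\alpha_nX_nF_{\mu\nu}F^{\mu\nu}$, with $\alpha_n^2=3\beta^2g_n^2/(3\omega+4)$. The usual two-body width is $\alpha_n^2m_n^3/64\pi$ per boson, so

$$
\Gamma_n^{gauge}=\frac{3N_F\beta^2\,k^4x_n^3}{64\pi(3\omega+4)(1-\rho_n^2)M^3}. \tag{39}
$$

A single brane parameter $\beta$ therefore fixes these widths for the whole tower.

A light, minimally coupled real scalar has $T=-(\partial\phi)^2$ and adds the width $g_n^2m_n^3/[96\pi(3\omega+4)]$. Well above the electroweak scale, a minimally coupled Higgs doublet supplies four such fields. Other channels, including decays into lighter bulk modes, can only shorten the lifetime. At tree level we obtain

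$$
\tau_n\le\frac{24\pi(3\omega+4)(1-\rho_n^2)M^3}{(1+9N_F\beta^2/8)\,k^4x_n^3}, \tag{40}
$$

which is finite even for $\beta=0$.

## VII. Conclusions

The number of massive quanta emitted by a long generic loop is determined by local data at its cusps and kink collisions. For a cusp, these data are a ratio of curvatures and an angle. For a collision, they are one complex cross-ratio. Equations (22)–(27) and (32)–(34) give the leading terms exactly, for both scalars and spin-2 particles. In the five dimensional Brans-Dicke model they lead to the total yields (35) and (36) and to the sharp bound (37).

The calculation assumes linearized gravity and a thin string without backreaction, and it does not describe modes heavier than the inverse string width. The total number of quanta is insensitive to this limitation: for strong warping, the levels above $n_*\gg\nu$ carry a fraction of about $4\nu/(\pi^2n_*)$ of the sum (7). The total energy does depend on the cutoff, as in Ref. [7]. We have not calculated the leading power of loops without cusps, or revisited the optical activity discussed in Ref. [2].

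As in Ref. [2], the distance between the branes is not stabilized. A stabilizing potential would change the masses and couplings of Section II, but Eq. (34) would continue to hold for each massive mode.
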